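\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\title[A direct proof of the Buchstaber--Rees theorem]{On the Frobenius
recursion and \\ a direct proof of the Buchstaber--Rees theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\def\co{\colon\thinspace}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\f}{\mathbf{f}}
\newcommand{\F}{\Phi}
\newcommand{\e}{\varepsilon}

\begin{document}

\maketitle

By a theorem of Gelfand and Kolmogorov~\cite{gk} dating from 1939, the
real-valued homomorphisms of the algebra of continuous functions on a
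compact Hausdorff space are the evaluations at points. Buchstaber and
Rees~\cite{br02,br04} found equations that play the same role for sums
of $n$ evaluations. These equations come from a recursion that Frobenius
used for group characters, and their solutions are called
`$n$-homomorphisms'. The main theorem of the theory identifies the
$n$-homomorphisms $A\to B$ with the ordinary homomorphisms $S^nA\to B$,
where $S^nA$ is the algebra of symmetric tensors.

The hard part has been to show that the map $S^nA\to B$ built from an
$n$-homomorphism is multiplicative. Buchstaber and Rees~\cite{br02}
derived this from an identity on set partitions, which they proved with
hypergeometric polynomials. Khudaverdian and Voronov~\cite{kv06} (see
also~\cite{kv10,kv20}) gave a shorter proof. They relate the recursion to
the series $e^{\f\ln(1+az)}$ by polarization, and then show that the top
coefficient of this series is a multiplicative `Berezinian'. The same
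problem arises for pseudocharacters, where it was treated by
Chenevier~\cite{chenevier} and Ophir~\cite{ophir} (see~\cite{grinberg}
for the link between the two subjects). Ophir's argument is the closest
to ours, since he also reads the recursion as a special case of
multiplicativity. He does so in an auxiliary ring of multisets, whose
product is a sum over partial bijections. He checks that this ring is
associative and then obtains a general product formula by induction.

The purpose of this note is to show that none of these constructions is
needed. It is enough to check multiplicativity when one factor is a
standard generator of $S^nA$. If the other factor is allowed to be an
arbitrary tensor, \emph{not necessarily symmetric}, then the identity to
be checked is the definition of an $n$-homomorphism. This shortcut is
our contribution; the other ingredients are classical and are credited
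after the proof.

Fix $n\geq 1$. Let $A$ and $B$ be associative unital algebras over a
commutative ring in which $n!$ is invertible. Homomorphisms are assumed
to preserve the unit. (In~\cite{kv06} the algebras are commutative and
the ground ring is $\RR$ or $\CC$. We shall not use commutativity.) For
a linear map $\f\co A\to B$, the \textit{Frobenius recursion} defines
multilinear functions $\F_k$ on $A$ with values in $B$, by $\F_0=1$ and
\begin{multline}\label{eq.rec}
  \F_{k+1}(\f,a,a_1,\ldots,a_k)=\f(a)\,\F_k(\f,a_1,\ldots,a_k)\\
  -\sum_{j=1}^k\F_k(\f,a_1,\ldots,aa_j,\ldots,a_k)\,.
\end{multline}
The map $\f$ is an \textit{$n$-homomorphism} if $\f(1)=n$ and $\F_{n+1}$
vanishes identically. It is clear from~\eqref{eq.rec} that the values of
$\F_k$ lie in the subalgebra generated by $\f(A)$, and that
$\F_k(G\circ\f,\ldots)=G\bigl(\F_k(\f,\ldots)\bigr)$ for any algebra
homomorphism $G$ defined on $B$.

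Let $S^nA\subset A^{\otimes n}$ be the subalgebra of tensors invariant
under all permutations of the factors. Write
$a^{(i)}=1\otimes\dots\otimes a\otimes\dots\otimes 1$, with $a$ in the
$i$-th place, and define a linear map
\begin{equation*}
  \Delta\co A\to S^nA\,,\qquad \Delta(a)=a^{(1)}+\dots+a^{(n)}\,.
\end{equation*}

\begin{thm}
The assignment $F\mapsto\f=F\circ\Delta$ is a bijection from the algebra
homomorphisms $S^nA\to B$ onto the $n$-homomorphisms $A\to B$. Its
inverse takes $\f$ to the restriction to $S^nA$ of the linear map
\begin{equation}\label{eq.F}
  F\co A^{\otimes n}\to B\,,\qquad
  F(a_1\otimes\dots\otimes a_n)=\frac{1}{n!}\,\F_n(\f,a_1,\ldots,a_n)\,.
\end{equation}
\end{thm}

\begin{proof}
For the map $\Delta$, the recursion has the solution
\begin{equation}\label{eq.delta}
  \F_k(\Delta,a_1,\ldots,a_k)=
  \sum_{i_1,\ldots,i_k\ \text{distinct}}a_1^{(i_1)}\cdots a_k^{(i_k)}\,.
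\end{equation}
Indeed, multiply this sum on the left by $\Delta(a)=\sum_i a^{(i)}$. The
terms in which $i$ differs from all of $i_1,\ldots,i_k$ form the sum for
$a,a_1,\ldots,a_k$, and the terms with $i=i_j$ form the sum for
$a_1,\ldots,aa_j,\ldots,a_k$. This is~\eqref{eq.rec}.

For $k=n+1$ the sum~\eqref{eq.delta} is empty, and $\Delta(1)=n$. So
$\Delta$ is an $n$-homomorphism, and therefore so is $F\circ\Delta$ for
every homomorphism $F\co S^nA\to B$. For $k=n$ we get the sum of all
permutations of $a_1\otimes\dots\otimes a_n$, and such sums span $S^nA$
because $n!$ is invertible. Hence \textit{the elements $\Delta(a)$
generate the algebra $S^nA$}. In particular, $F\circ\Delta$
determines~$F$.

Conversely, let $\f$ be an $n$-homomorphism and define $F$
by~\eqref{eq.F}. When all the arguments equal $1$, the recursion reads
$\F_{k+1}=(n-k)\F_k$, so $F(1)=1$. Now take $k=n$ in~\eqref{eq.rec}. The
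left-hand side vanishes, and since
\begin{equation*}
  \Delta(a)\,(a_1\otimes\dots\otimes a_n)=
  \sum_{j=1}^n a_1\otimes\dots\otimes aa_j\otimes\dots\otimes a_n\,,
\end{equation*}
what remains is
\begin{equation}\label{eq.key}
  F\bigl(\Delta(a)\,t\bigr)=\f(a)\,F(t)
  \qquad\text{for all } a\in A,\ t\in A^{\otimes n}\,.
\end{equation}
Starting from $t=1$ and iterating, we obtain
\begin{equation*}
  F\bigl(\Delta(a_1)\cdots\Delta(a_m)\bigr)=\f(a_1)\cdots\f(a_m)
  \qquad\text{for all } m\geq 0\,.
\end{equation*}
The products $\Delta(a_1)\cdots\Delta(a_m)$ span $S^nA$. Hence $F$ is an
algebra homomorphism on $S^nA$, and $F\circ\Delta=\f$.
\end{proof}

Formula~\eqref{eq.delta} is the classical expression of monomial
symmetric functions through power sums; Buchstaber and Rees~\cite{br02}
credit M.~Haiman with this interpretation of $\F_k$. The value
$\F_n(\f,1,\ldots,1)=n!$ and the fact that a sum of $n$ homomorphisms is
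an $n$-homomorphism are also in~\cite{br02}. That the elements
$\Delta(a)$ generate $S^nA$ is familiar from proofs of Schur--Weyl
duality, see~\cite[\S5.18]{etingof}.

The proof uses no power series, no polarization and no product formula
for the functions $\F_k$. It does not even use their symmetry. This is
why it applies unchanged when both $A$ and $B$ are non-commutative, with
no trace condition on $\f$.

{\small

\section*{Appendix. Comments on characteristic functions and generalized
symmetric powers}

The proof above does not depend on this Appendix. Here we translate the
Theorem into the language of~\cite{kv06} and point out a limit of the
method. The algebras $A$ and $B$ are now commutative, over $\RR$ or
$\CC$.

\section{}

Khudaverdian and Voronov attach to a linear map $\f$ its
\textit{characteristic function}, the formal series
\begin{equation*}
  R(\f,a,z)=e^{\f\ln(1+az)}=\sum_{k\geq 0}\psi_k(a)z^k\,.
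\end{equation*}
They describe the correspondence by means of the matrix
$\mathcal L(a)=\diag\bigl(a^{(1)},\ldots,a^{(n)}\bigr)$. Their formula
follows from the Theorem, so the two correspondences agree.

\begin{coro}
If the $n$-homomorphism $\f$ corresponds to $F\co S^nA\to B$, then
\begin{equation*}
  R(\f,a,z)=F\bigl(\det(1+\mathcal L(a)z)\bigr)\,.
\end{equation*}
In particular, $R(\f,a,z)$ is a polynomial in $z$ of degree at most $n$.
Both $\psi_n(a)$ and the $\f$-Berezinian $R(\f,a-1,1)$ are equal to
$F(a\otimes\dots\otimes a)$, which is multiplicative in~$a$.
\end{coro}

\begin{proof}
We have
$R(\Delta,a,z)=\exp\sum_i\ln(1+a^{(i)}z)=\prod_i(1+a^{(i)}z)$. Apply the
homomorphism $F$ to the coefficients.
\end{proof}

\section{}

One may also define $n$-homomorphisms by requiring that $\f(1)=n$ and
that $R(\f,a,z)$ be a polynomial of degree at most $n$ for all $a$. A
symmetric multilinear function is determined by its values on the
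diagonal, so this definition is equivalent to ours by the following
known fact~\cite{br02,kv06}. We include a proof for completeness.

\begin{prop}
For any linear map $\f\co A\to B$, the functions $\F_k$ are symmetric and
$\F_k(\f,b,\ldots,b)=k!\,\psi_k(b)$ for all $b\in A$.
\end{prop}

\begin{proof}
The coefficient $\psi_k(b)$ is a universal linear combination of products
$\f(b^{r_1})\cdots\f(b^{r_s})$ with $r_1+\dots+r_s=k$. Replace the $k$
occurrences of $b$ by $a_1,\ldots,a_k$ in all $k!$ ways and add the
results. This gives a symmetric multilinear function $\Psi_k$ with
$\Psi_k(b,\ldots,b)=k!\,\psi_k(b)$, and the construction commutes with
extension of scalars. Adjoin a scalar $\e$ with $\e^2=0$ and put
$c=bz+\e(a+abz)$, so that $(1+\e a)(1+bz)=1+c$. Applying $e^{\f\ln}$, we
get
\begin{equation*}
  \bigl(1+\e\,\f(a)\bigr)\sum_{k\geq 0}\frac{z^k}{k!}\,\Psi_k(b,\ldots,b)
  =\sum_{k\geq 0}\frac{1}{k!}\,\Psi_k(c,\ldots,c)\,.
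\end{equation*}
The coefficients of $\e z^k/k!$ give
\begin{equation*}
  \f(a)\,\Psi_k(b,\ldots,b)=
  \Psi_{k+1}(a,b,\ldots,b)+k\,\Psi_k(ab,b,\ldots,b)\,.
\end{equation*}
Thus the functions $\Psi_k$ satisfy~\eqref{eq.rec} when
$a_1=\dots=a_k$. For these functions both sides of~\eqref{eq.rec} are
symmetric and multilinear in $a_1,\ldots,a_k$, so it holds for all
arguments. Since $\Psi_0=1$, we conclude that $\Psi_k=\F_k$.
\end{proof}

\begin{Rem}
If $B$ is `connected' in the sense of Buchstaber and Rees, the value
$\f(1)$ need not be prescribed (cf.~\cite[\S2]{br02}). Suppose only that
$R(\f,a,z)$ is a polynomial of degree at most $N$ for all $a$, so that
$\F_{N+1}=0$. By~\eqref{eq.rec},
\begin{equation*}
  \F_{k+1}(\f,1,a_1,\ldots,a_k)=\bigl(\f(1)-k\bigr)\F_k(\f,a_1,\ldots,a_k)\,.
\end{equation*}
Hence $\prod_{k=0}^N(\f(1)-k)=0$. By the definition of connectedness, this
forces $\f(1)=n$ for an integer $0\leq n\leq N$. The displayed identity
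for $k=N,\ldots,n+1$ then gives $\F_{n+1}=0$. So $\f$ is an
$n$-homomorphism (the zero map if $n=0$).
\end{Rem}

\section{}

The paper~\cite{kv06} also proposes an extension of the Theorem to
generalized symmetric powers $S^{p|q}A$, and claims an inverse
correspondence only in special cases. Our argument does not carry over,
because the analogs of the elements $\Delta(a)$ need not generate
$S^{p|q}A$. For example, let $A=\CC[x,x^{-1}]$. Then $S^{1|1}A$ consists
of the Laurent polynomials $g(x,y)$ for which $g(x,x)$ is constant, and
the analog of $\Delta(a)$ is $a(x)-a(y)$. By the Leibniz rule, for each
$\lambda\in\CC$ the formula
\begin{equation*}
  F_\lambda(g)=g(x,x)+\lambda\e\,\Res_{x=0}
  \left(\frac{\partial g}{\partial x}\Big|_{y=x}\right)
\end{equation*}
defines a homomorphism $S^{1|1}A\to\CC[\e]/(\e^2)$. Each $F_\lambda$
vanishes on all the elements $a(x)-a(y)$, since a derivative has no
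residue. However, $F_\lambda(1-y/x)=\lambda\e$. So distinct
homomorphisms defined on $S^{1|1}A$ can induce the same linear map
on~$A$.

}

\end{document}
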